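\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the log extension theorem]{A short proof of the extension theorem for overconvergent log isocrystals on log smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{situation}[thm]{Situation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NI}{\mathrm{NI}}
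\newcommand{\NL}{\mathrm{NL}}
\newcommand{\hA}{\hat{\mathbb{A}}}
\newcommand{\An}[1]{\mathbb{A}_{#1,K}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\begin{abstract}
Building on work of Kedlaya, Shiho and Di Proietto, Kasaura proved an equivalence, on suitable log smooth varieties in characteristic $p$, between locally free convergent log isocrystals with prescribed exponents and overconvergent log isocrystals whose monodromy is unipotent with respect to these exponents. We give a short proof of this theorem under the same hypotheses. Both directions come from one sequence of polynomials in the logarithmic derivations. It converges by the Schwarz lemma in one direction, and by the finiteness of the Shilov boundary in the other.
\end{abstract}

\maketitle

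\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with valuation ring $\cV$ and residue field $k$.

Deligne's canonical extension of regular connections \cite{Del} has a $p$-adic counterpart. On the complement of a simple normal crossing divisor in a smooth $k$-variety, Kedlaya \cite{Ke2} identified the overconvergent isocrystals of unipotent monodromy with the restrictions of convergent log isocrystals with nilpotent residues. Shiho \cite{Sh2} allowed exponents in $\Z_p$ with non-Liouville differences, and Di Proietto \cite{DP} treated semistable varieties. Kasaura \cite{Kas} then considered a log smooth variety $(\ov X,\cM_0\oplus\cM)$, the trivial locus $X$ of $\cM$, and a sheaf of exponents $\cS\subseteq\ov\cM^{\gp}\otimes\Z_p$. The main theorem of \cite{Kas} says that, under hypotheses recalled in \S3.1, restriction is an equivalence from the locally free convergent log isocrystals on $\ov X$ with exponents in $\cS$ to the $\cS$-unipotent overconvergent log isocrystals on $(X,\ov X)$.

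Let us recall how this is proved there. Locally, $\ov X$ lifts to a formal scheme $P$, and $\cM$ has a chart $M$. The rigid space $P_K$ is the disjoint union of the tubes of the strata, which are indexed by the faces of $M$. Unipotence is a condition on each tube separately, and the difficulty is that the tubes do not form an admissible covering. Following the plan of \cite{Ke2} and \cite{Sh2}, the proof in \cite{Kas} goes through
\begin{itemize}
\item a normal form on small polydiscs, obtained by small divisor estimates, which shows that the relevant categories are abelian;
\item a comparison of $\Ext$ groups, and the stability of unipotence under subquotients;
\item generization, overconvergent generization and a transfer theorem, each by induction on the rank, the last two by interpolating between radii;
\item the strong fibration theorem on toric modifications of $P$, and a comparison of the resulting strict neighborhoods for each pair of faces.
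\end{itemize}
We know of no other proof in this generality. The recent version over Laurent series fields in \cite{Liu} also follows \cite{Ke2}.

In this paper we prove the same theorem without these steps. For a log $\nabla$-module $E$ and a face $F$, we look for a decomposition $\id_E=\sum w_i\otimes w_i'$ in which the $w_i$ and $w_i'$ are generalized eigenvectors, with the prescribed eigenvalues, of the derivations normal to the stratum of $F$. With respect to such systems, the matrices of the connection and of any horizontal map are independent of the normal variables. So they extend across the boundary, and the extensions glue. The eigenvectors are limits $\lim D_nv$, where the $D_n$ are polynomials in the derivations. If $E$ comes from a convergent log isocrystal, the limit exists by the Schwarz lemma. If $E$ is unipotent, the limit exists on the tube of each stratum by direct computation. This is enough: the tubes do cover the Berkovich space, and convergence on an affinoid can be tested at the finitely many points of its Shilov boundary.

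Several ingredients come from earlier work. Producing horizontal sections as limits of polynomials in $t\,d/dt$ is Kedlaya's method (\cite[\S5.3]{Ke1}, \cite[\S3.4]{Ke2}), adapted to non-Liouville exponents in \cite[Lemma 2.3]{Sh2}. We modify their polynomials so that the limit is the projector onto all the generalized eigenvectors at once, which removes the induction on the rank. Generization in \cite[Proposition 2.4]{Sh2} already tests convergence over the Shilov boundary of the base, assumed to be one point, and Wang \cite{Wan} removed that assumption by a finite \'etale pushforward. What we add is that the same test carries convergence from the separate strata to their union. Transfer theorems go back to Christol \cite{Chr} and Baldassarri--Chiarellotto \cite{BC}. The divisibility used in our proof appears, for nilpotent residues, in the proof of \cite[Lemma 3.6.2]{Ke2} (see also the corrections in \cite[Appendix A]{Ke3}). From \cite{Kas} we take the definitions and the statement, but no result.

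Section 1 fixes notation for monoids and constructs the polynomials. Section 2 is the local theory. After describing the tubes in \S2.1, we introduce the systems $(w_i,w_i')$ and prove the extension property in \S2.2, and we relate them to unipotence in \S2.3. The two convergence arguments are in \S2.4 and \S2.5. In Section 3 we translate to log isocrystals and obtain the main result, Theorem \ref{main}.

\subsection{Conventions}
\begin{enumerate}
\item Radii $a,b,c,\lambda,\mu$ belong to $\sqrt{|K^\times|}$. Points of rigid spaces are classical points, unless they are called Berkovich points. The supremum norm on an affinoid $B$ is $\|\cdot\|_B$. A sequence of sections \emph{converges} on a rigid space if it converges on every affinoid open subset.
\item A sequence of real numbers $c_n\ge0$ is \emph{subexponential} if $c_n\eta^n\to0$ for all $0<\eta<1$.
\item We use the maximum modulus principle and the following standard facts. The supremum norm of a reduced affinoid algebra defines its Banach topology \cite[6.2.4]{BGR}. The Berkovich spectrum of an affinoid is compact, and it has a finite subset, the Shilov boundary, on which each function attains its supremum norm \cite[1.2.1, 2.4.5]{Bk}. Coherent sheaves on an affinoid correspond to finite modules, and coherent sheaves on a quasi-Stein space have no higher cohomology \cite{Kie}. A coherent module with connection on a smooth rigid space is locally free \cite[2.2.3]{Ber}.
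\item A vector bundle on an affinoid is a direct summand of a finite free module. So statements about injectivity of restriction, convergence and estimates for functions carry over to its sections on any admissible open subset.
\end{enumerate}

\section{Preliminaries}

\subsection{Monoids}

In Sections 1 and 2, $M$ is a fine sharp monoid such that $(M/F)^{\gp}=M^{\gp}/F^{\gp}$ is torsion-free for every face $F$. Fix a finite generating set $G$ of $M$, and let $m_F$ be the sum of the elements of $G\cap F$. For each $F$, fix a splitting $M^{\gp}=F^{\gp}\oplus(M/F)^{\gp}$. It induces $F^{-1}M=F^{\gp}\oplus M/F$. Fix also a homomorphism $h\colon M/F\to\N$ with $h^{-1}(0)=\{0\}$.

\begin{defn}(cf.\ \cite[\S2.2]{Kas})
Let $\NI$ be the set of elements of $\Z_p$ which are not non-zero integers. Let $\NL$ be the set of non-Liouville elements, that is, of $\alpha\in\Z_p$ for which
\[\max\{|\alpha-j|^{-1} : j\in\Z,\ -n\le j\le n,\ j\ne\alpha\}\]
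is subexponential in $n$. A subset $\Sigma\subseteq M^{\gp}\otimes\Z_p$ is \emph{$((\NI\cap\NL)$-D$)$} if for every face $F$ there is an injection $(M/F)^{\gp}\to\Z^r$ whose coordinates send $\xi-\xi'$ into $\NI\cap\NL$ for all $\xi,\xi'\in\Sigma$.
\end{defn}

Fix such a set $\Sigma$. For a facet $H$, the group $(M/H)^{\gp}$ has rank one. Up to sign, a non-zero coordinate of the injection above is a homomorphism $\ell=\ell_H\colon M^{\gp}\to\Z$ which is zero on $H$, is positive on $M\setminus H$, and satisfies
\begin{equation}\label{diff}
\ell(\xi)-\ell(\xi')\in\NI\cap\NL\qquad(\xi,\xi'\in\Sigma).
\end{equation}
This is the only property of $\Sigma$ we use. It also holds for $-\Sigma$.

Put $L_F=\{\ell_H : H\supseteq F\}$. The faces of $M$ correspond to those of the polyhedral cone it spans, so $L_F$ spans $\Hom((M/F)^{\gp},\Q)$. Hence $|m|_F=\max\{\pm\ell(m):\ell\in L_F\}$ is a norm on the lattice $(M/F)^{\gp}$.

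\subsection{Interpolation polynomials}

\begin{lem}\label{poly}(cf.\ the proof of \cite[Lemma 2.3]{Sh2})
Let $q(x)=\prod_{\alpha\in A}(x-\alpha)^e$, where $e\ge1$ and $A\subseteq\Z_p$ is a finite set with differences in $\NI\cap\NL$. There are polynomials $f_n\in\Q_p[x]$, $n\ge1$, with the following properties.
\begin{enumerate}
\item $f_n\equiv1 \bmod q(x)$, and $f_n\equiv0\bmod q(x-j)$ for $j=\pm1,\dots,\pm n$.
\item If $\partial$ is a bounded operator on a $K$-Banach space and $\|\binom{\partial}{n}\|$ is subexponential, then $\sup_{j\in\Z}\|f_n(\partial+j)\|$ is subexponential.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[\beta_n(x)=\binom{x-1}{n}\binom{x+n}{n},\qquad
\phi_n(x)=\prod_{\alpha\in A}\beta_n(x-\alpha)^e,\]
\[f_n(x)=1-\prod_{\alpha\in A}\Bigl(1-\frac{\phi_n(x)}{\phi_n(\alpha)}\Bigr)^e.\]
The roots of $\beta_n$ are $\pm1,\dots,\pm n$. So $\phi_n(\alpha)\ne0$ for $\alpha\in A$, and $\phi_n$ is divisible by $q(x-j)$ for these $j$. This gives (1). The identities
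\[\binom{x-1}{n}^{-1}=\sum_{j=1}^n(-1)^{n-j}\binom nj\frac{j}{x-j},\qquad
\binom{x+n}{n}=(-1)^n\binom{-x-1}{n}\]
and the non-Liouville condition show that $|\phi_n(\alpha)|^{-1}$ is subexponential. For $\gamma\in\Z_p$ we have $\binom{\partial+\gamma}{n}=\sum_{i\le n}\binom{\gamma}{n-i}\binom{\partial}{i}$, which has norm at most $\max_{i\le n}\|\binom\partial i\|$. Now $f_n(\partial+j)$ is a polynomial, independent of $n$ and $j$, in such operators and the scalars $\phi_n(\alpha)^{-1}$. This gives (2).
\end{proof}

\section{Log $\nabla$-modules}

\subsection{Tubes and polyannuli}

Write $\hA_M=\Spf\cV\langle M\rangle$, and let $t^m$ be the function attached to $m\in M$. Throughout this section we work in the following situation.

\begin{situation}\label{local}
$R$ is an affine $p$-adic formal scheme, topologically of finite type over $\cV$. Its generic fiber $R_K$ is smooth, and the tangent sheaf of $R_K$ has a basis of commuting derivations $\delta_1,\dots,\delta_s$. The formal scheme $P$ is affine and \'etale over $R\times\hA_M$.
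\end{situation}

The space $P_K$ is reduced, since $K[M]$ is. For $\ell\in\Hom(M^{\gp},\Z)$, let $\partial_\ell$ be the $\cO_R$-linear derivation with $\partial_\ell t^m=\ell(m)t^m$. The $\delta_i$ and the $\partial_\ell$ lift uniquely to $P_K$, and we call them the \emph{coordinate derivations}. A \emph{log $\nabla$-module} on an admissible open subset of $P_K$ is a vector bundle with an integrable log connection. This amounts to commuting actions of the coordinate derivations which satisfy the Leibniz rule and are additive in $\ell$.

For a face $F$, let $Q_F\subseteq P$ be defined by $t^m=0$ for $m\in M\setminus F$. It is \'etale over $R\times\hA_F$. Put $\tau_F=t^{m_F}$, and for $0<\lambda\le1$ and $0<\mu<1$ put
\begin{align*}
T_F&=\{x\in P_K : |t^m(x)|<1\text{ for }m\in G\setminus F\},&
U_F(\lambda)&=T_F\cap\{|\tau_F|\ge\lambda\},\\
Y_F(\lambda)&=(Q_F)_K\cap\{|\tau_F|\ge\lambda\},&
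V_\mu&=P_K\cap\{|\tau_M|\ge\mu\}.
\end{align*}
Thus $T_F$ is the tube of the closed stratum $(Q_F)_k$, and $U_F(1)$ is the tube of the corresponding locally closed stratum. The $V_\mu$ are cofinal among the strict neighborhoods of $U_M(1)$. The affinoids $Y_F(\lambda)$ and $V_\mu$ are smooth. For any Berkovich point $x$ of $P_K$, the set
\[F_x=\{m\in M : |t^m(x)|=1\}\]
is a face. In particular $T_F$ is the disjoint union of the $U_{F'}(1)$ with $F'\subseteq F$.

The inclusion $F\subseteq M$ gives a retraction $\hA_M\to\hA_F$. Both $P$ and $Q_F\times_{\hA_F}\hA_M$ are \'etale over $R\times\hA_M$, and both restrict to $Q_F$ over the closed formal subscheme $R\times\hA_F$. So their completions along $(Q_F)_k$ are canonically isomorphic. A tube is the generic fiber of such a completion, so
\begin{equation}\label{tube}
T_F=\{(y,t)\in(Q_F\times_{\hA_F}\hA_M)_K : |t^m|<1\text{ for }m\in G\setminus F\}.
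\end{equation}
Let $\rho_F\colon T_F\to(Q_F)_K$ be the projection. It preserves $t^m$ for $m\in F$, so $U_F(\lambda)=\rho_F^{-1}(Y_F(\lambda))$. We identify functions on $(Q_F)_K$ with their pullbacks. They are killed by $\partial_\ell$ for $\ell\in L_F$.

Let $\An{M/F}=(\Spec K[M/F])^{\mathrm{an}}$. The \emph{polyannulus} $\An{M/F}[a,b]$ is defined by $a^{h(m)}\le|t^m|\le b^{h(m)}$ for all $m\in M/F$, where we allow $a=0$. Polyannuli for other intervals are unions of these. Write $C_b=\An{M/F}[b,b]$. By \eqref{tube} and the splitting of $F^{-1}M$, the space $U_F(\lambda)$ is the subset of $Y_F(\lambda)\times\An{M/F}$ on which $|t^m|<1$ for $m\in G\setminus F$. In particular
\[U_F(1)=Y_F(1)\times\An{M/F}[0,1).\]
This is the decomposition used in \cite[\S3.3]{Kas}, since both are compatible with the maps to $R\times\hA_M$ and are the identity on the stratum.

\begin{defn}
Let $Y$ be an admissible open subset of some $Y_F(\lambda)$. A \emph{monomial domain over $Y$} is a subset of $\rho_F^{-1}(Y)$ which is cut out by finitely many inequalities $|t^m|\ge c$ or $|t^m|>c$ with $m\in M$, and which contains $Y\times C_b$ for some $b$.
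\end{defn}

\begin{lem}\label{identity}
If $\Omega$ is a monomial domain over $Y$ and $Y\times C_b\subseteq\Omega$, then $\cO(\Omega)\to\cO(Y\times C_b)$ is injective.
\end{lem}

\begin{proof}
Since $\Omega$ is reduced, we may argue in the fiber over a point of $Y$. The fiber is a union of affinoids $B\supseteq C_b$ defined by weak inequalities on monomials. The monomials which are regular on $B$ span a dense subspace of $\cO(B)$. They are orthogonal for $\|\cdot\|_B$, because $B$ is stable under the torus $\{|t^m|=1\}$. So a function on $B$ is a convergent series of monomials, and its coefficients can be read off on $C_b$.
\end{proof}

\begin{lem}\label{cover}
Fix $\mu<1$, and let $\lambda<1$ be close enough to $1$.
\begin{enumerate}
\item The $U_F(\lambda)$ form an admissible covering of $P_K$.
\item Let $F$ be the smallest face containing faces $F_1,F_2,F_3$, not necessarily distinct, and let $U=\bigcap_iU_{F_i}(\lambda)$. Then $U$ and $U\cap V_\mu$ are monomial domains over $Y=U\cap(Q_F)_K$.
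\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the open subsets $\{|\tau_F|>\lambda,\ |t^m|<b\text{ for }m\in G\setminus F\}$ of the Berkovich spectrum, for all $F$ and all $b<1$. They cover it, as one sees by taking $F=F_x$. By compactness one value of $b$ suffices. The corresponding weak inequalities define a finite affinoid refinement of our covering.

(2) Inside $T_F$, the set $U$ is defined by conditions on the $|t^m|$ with $m\in F$. Hence $U=\rho_F^{-1}(Y)$. Since $F$ is the face generated by $\sum m_{F_i}$, there is an integer $n$ with $n\sum m_{F_i}-m_F\in M$. So $Y\subseteq Y_F(\lambda^{3n})$. Choose $b<1$ so close to $1$ that $|\tau_M|>\mu$ on $Y_F(1)\times C_b$. On this set we also have $|t^m|\le b$ for $m\in G\setminus F$. For each $m\in F^{\gp}$, the function $|t^m|$ tends to $1$ uniformly on $Y_F(\lambda^{3n})$ as $\lambda\to1$. Therefore $Y_F(\lambda^{3n})\times C_b\subseteq T_F\cap V_\mu$ when $\lambda$ is close to $1$.
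\end{proof}

\begin{lem}\label{closed}
For each face $F$, the restriction $\cO((Q_F)_K)\to\cO(Y_F(1))$ is a closed embedding of Banach spaces.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer. Dividing $\cO_R$ by its $\varpi$-torsion does not change generic fibers, so we may assume that $R$, and hence $Q_F$, is flat over $\cV$. The ring $\cO(Q_F)/\varpi$ is flat over $k[F]$, so $\tau_F$ is not a zero divisor in it. Thus $\cO(Q_F)\to\cO(Q_F)\langle\tau_F^{-1}\rangle$ is injective modulo $\varpi$, and so it is an isometry for the $\varpi$-adic norms.
\end{proof}

\subsection{$\Sigma$-bases and extension}

Let $E$ be a log $\nabla$-module on an admissible open subset $\Omega\subseteq P_K$, and let $F$ be a face. The polynomial ring $K[x_\ell:\ell\in L_F]$ acts on $E(\Omega)$, with $x_\ell$ acting as $\partial_\ell$. For $\xi\in M^{\gp}\otimes\Z_p$, let $\fm_\xi$ be the ideal generated by the $x_\ell-\ell(\xi)$.

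\begin{defn}
Let $W_F(E)\subseteq E(\Omega)$ consist of the sections killed by some product $\fm_{\xi_1}\cdots\fm_{\xi_e}$ with all $\xi_i\in\Sigma$. Define $W'_F(E)\subseteq E^\vee(\Omega)$ in the same way, using $-\Sigma$. A \emph{$\Sigma$-basis of $E$ along $F$} is a finite family of pairs $(w_i,w_i')\in W_F(E)\times W'_F(E)$ such that
\[v=\sum_i\langle w_i',v\rangle w_i\qquad\text{for all local sections $v$ of $E$.}\]
\end{defn}

This is a dual basis in the sense of projective modules: the $w_i$ need not be independent, and they exhibit $E$ as a direct summand of a finite free module. The spaces $W_F$ are preserved by the coordinate derivations, by horizontal maps and by restriction. If $F'\subseteq F$, then $L_F\subseteq L_{F'}$, so a $\Sigma$-basis along $F'$ is also one along $F$.

\begin{lem}\label{basis}
Let $E$ be a log $\nabla$-module on a monomial domain $\Omega$ over $Y\subseteq Y_F(\lambda)$, and assume that $E$ is a direct summand of a finite free $\cO_\Omega$-module. Let $S=Y\times C_b$ be contained in $\Omega$.
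\begin{enumerate}
\item $\langle w',w\rangle\in\cO(Y)$ for all $w\in W_F(E)$ and $w'\in W'_F(E)$.
\item If $Y$ is affinoid, $W_F(E)$ generates $E|_S$ and $W'_F(E)$ generates $E^\vee|_S$, then $E$ has a $\Sigma$-basis along $F$ on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\ell\in L_F$. By the Leibniz rule, $g=\langle w',w\rangle$ is killed by a non-zero polynomial in $\partial_\ell$ whose roots have the form $\ell(\xi)-\ell(\xi')$. By \eqref{diff}, no root is a non-zero integer. On $S$, expand $g=\sum g_mt^m$ with $m\in(M/F)^{\gp}$ and $g_m\in\cO(Y)$. Then $g_m=0$ whenever $\ell(m)\ne0$ for some $\ell\in L_F$, that is, whenever $m\ne0$. So $g=g_0$ by Lemma \ref{identity}.

(2) On the affinoid $S$, write $\id_E=\sum g_i\,w_i\otimes w_i'$ with $g_i\in\cO(S)$, $w_i\in W_F(E)$ and $w_i'\in W'_F(E)$. For $w\in W_F(E)$ and $w'\in W'_F(E)$ we get
\[\langle w',w\rangle=\sum_i g_i\langle w',w_i\rangle\langle w_i',w\rangle.\]
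All the brackets lie in $\cO(Y)$. So the equality remains true if we replace each $g_i$ by its constant term $g_{i,0}\in\cO(Y)$. Since the $w$ and the $w'$ generate, $\id_E=\sum(g_{i,0}w_i)\otimes w_i'$ on $S$. This holds on $\Omega$ by Lemma \ref{identity}, and $g_{i,0}w_i\in W_F(E)$.
\end{proof}

\begin{defn}
A log $\nabla$-module on $P_K$ (resp.\ on $V_\mu$) is \emph{$\Sigma$-regular} if, for some $\lambda<1$ and every face $F$, it has a $\Sigma$-basis along $F$ on $U_F(\lambda)$ (resp.\ on $U_F(\lambda)\cap V_\mu$).
\end{defn}

\begin{prop}\label{extension}
For every $\mu<1$, restriction is an equivalence from the $\Sigma$-regular log $\nabla$-modules on $P_K$ to those on $V_\mu$.
\end{prop}

\begin{proof}
We may take $\lambda$ as close to $1$ as we wish. Let $F$, $U$ and $Y$ be as in Lemma \ref{cover}(2). We first show that restriction from $U$ to $U\cap V_\mu$ is an equivalence between the log $\nabla$-modules which have a $\Sigma$-basis along $F$.

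By Lemma \ref{identity}, $\cO(U)\to\cO(U\cap V_\mu)$ is injective. So restriction is faithful, and identities on $U$ can be checked on $U\cap V_\mu$. Take two modules on $U$ with $\Sigma$-bases $(w_j,w_j')$ and $(v_i,v_i')$, and a horizontal map $\varphi$ from the first to the second over $U\cap V_\mu$. Then
\[\varphi=\sum_{i,j}\langle v_i',\varphi w_j\rangle\,v_i\otimes w_j'.\]
The coefficients lie in $\cO(Y)$ by Lemma \ref{basis}(1). So this formula extends $\varphi$ to a horizontal map on $U$.

Next let $E$ be given on $U\cap V_\mu$, with $\Sigma$-basis $(w_i,w_i')_{1\le i\le\nu}$. The map $v\mapsto(\langle w_i',v\rangle)_i$ identifies $E$ with the image of the idempotent matrix $\Pi=(\langle w_i',w_j\rangle)$ on $\cO^\nu$. A coordinate derivation $\partial$ acts on this image by
\[\mathbf g\mapsto\Pi\,\partial(\mathbf g)+\Theta_\partial\,\mathbf g,\qquad\Theta_\partial=(\langle w_i',\partial w_j\rangle).\]
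By Lemma \ref{basis}(1), $\Pi$ and $\Theta_\partial$ have entries in $\cO(Y)$. So the same formulas define a log $\nabla$-module on $U$. The columns of $\Pi$ and the coordinate functionals form a $\Sigma$-basis of it. This proves the equivalence for $U$.

Now we extend a $\Sigma$-regular module, or a morphism, from $U_F(\lambda)\cap V_\mu$ to $U_F(\lambda)$ for each $F$. On a double or triple intersection, all the modules involved have a $\Sigma$-basis along the smallest face containing the given faces. Full faithfulness on the intersections provides the gluing isomorphisms, the cocycle condition, and the agreement of the extended morphisms. We conclude by Lemma \ref{cover}(1).
\end{proof}

\subsection{Exponents and unipotence}

For $0<a<1$, put $\Omega_F(a)=Y_F(1)\times\An{M/F}(a,1)$. It is a monomial domain over $Y_F(1)$.

\begin{defn}\label{unip}(cf.\ \cite[\S\S2.2, 2.3, 3.3]{Kas})
\begin{enumerate}
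\item Let $E$ be a log $\nabla$-module on $P_K$. For a point $x$, let $F=\{m\in M:t^m(x)\ne0\}$. The $\partial_\ell$ with $\ell(F)=0$ act linearly on the fiber of $E$ at $x$. Their joint eigenvalues are elements of $(M/F)^{\gp}\otimes\ov K$, called the \emph{exponents} at $x$. We say that $E$ \emph{has exponents in $\Sigma$} if, at every point, they lie in the image of $\Sigma$.
\item A log $\nabla$-module on $\Omega_F(a)$ is \emph{constant of exponent $\xi$} if it is $\rho_F^*E_0$, where $E_0$ is a vector bundle with integrable connection on $Y_F(1)$ and each $\partial_\ell$ with $\ell(F)=0$ acts on $E_0$ by the scalar $\ell(\xi)$.
\item A log $\nabla$-module on $V_\mu$ is \emph{$\Sigma$-unipotent} if, for $a$ close to $1$ and every face $F$, its restriction to $\Omega_F(a)\subseteq V_\mu$ has a finite filtration by log $\nabla$-submodules whose graded pieces are constant, with exponents belonging to $\Sigma$.
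\end{enumerate}
\end{defn}

\begin{prop}\label{easy}
A $\Sigma$-regular log $\nabla$-module $E$ on $P_K$ has exponents in $\Sigma$, and its restriction to $V_\mu$ is $\Sigma$-unipotent.
\end{prop}

\begin{proof}
Let $x$ and $F$ be as in Definition \ref{unip}(1). Then $x\in U_{F_x}(1)$ and $F_x\subseteq F$. So $E$ has a $\Sigma$-basis along $F$ near $x$, and the fiber at $x$ is killed by a product of ideals $\fm_\xi$ with $\xi\in\Sigma$. This is the first assertion.

Now let $F$ be any face, and put $Y=Y_F(1)$ and $W=W_F(E|_{U_F(1)})$. By Lemma \ref{basis}(1), a $\Sigma$-basis identifies $W$ with $\Pi\,\cO(Y)^\nu$, in the notation of the last proof. So $E=\rho_F^*W$ on $U_F(1)$. Choose a product $\fm_{\xi_1}\cdots\fm_{\xi_e}$ which kills $W$, with $\xi_i\in\Sigma$. The $\cO(Y)$-submodules $W_i=\fm_{\xi_1}\cdots\fm_{\xi_i}W$ are stable under the coordinate derivations. So $W_{i-1}/W_i$ is a coherent module with integrable connection on the smooth space $Y$, and it is locally free. Its pullback is constant of exponent $\xi_i$.
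\end{proof}

The space $\Omega_F(a)$ is quasi-Stein, being exhausted by the affinoids $S=Y_F(1)\times\An{M/F}[a',b']$ with $a<a'\le b'<1$. A function on it is a Laurent series $g=\sum g_mt^m$, with $m\in(M/F)^{\gp}$ and $g_m\in\cO(Y_F(1))$, and
\begin{equation}\label{decay}
\|g\|_S=\max_m\|g_mt^m\|_S,\qquad\|g_mt^m\|_S=O(\eta^{|m|_F})\quad\text{for some }\eta=\eta(S)<1.
\end{equation}
To see the second statement, note that for $\ell\in L_F$ and $|z|$ slightly larger than $1$, the substitutions $t^m\mapsto z^{\pm\ell(m)}t^m$ send $S$ into a larger affinoid of the same kind.

\begin{prop}\label{strata}
Let $E$ be a $\Sigma$-unipotent log $\nabla$-module on $V_\mu$. For $a$ close to $1$ and every face $F$, it has a $\Sigma$-basis along $F$ on $\Omega_F(a)$.
\end{prop}

\begin{proof}
Say that a $K[\theta]$-module \emph{has a Fitting decomposition} if it is $N_0\oplus N_1$, with $\theta$ nilpotent on $N_0$ and bijective on $N_1$. All $\Hom$ and $\Ext^1$ groups between a module of the first kind and one of the second kind vanish, because $\theta$ acts on these groups both nilpotently and bijectively. So the decomposition is functorial, and its existence is preserved by extensions.

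Let $(E_i)$ be the filtration of $E$ on $\Omega=\Omega_F(a)$. Fix $i$, and let $E_i/E_{i-1}=\rho_F^*E_0'$ have exponent $\xi$. For $\ell\in L_F$, put $\theta=\partial_\ell-\ell(\xi)$. On the sections of a constant module of exponent $\xi'\in\Sigma$, the operator $\theta$ multiplies the coefficient of $t^m$ by $\ell(\xi'-\xi)+\ell(m)$. By \eqref{diff}, the inverses of the non-zero multipliers are subexponential in $|m|_F$. By \eqref{decay}, division by them preserves convergence. So these spaces of sections have Fitting decompositions. Since $\Omega$ is quasi-Stein, taking sections is exact, and $E_i(\Omega)$ has one too.

By functoriality, the projectors onto the nilpotent parts for the various $\ell\in L_F$ commute. Their product sends $E_i(\Omega)$ into $W_F(E_i)$. It is compatible with the surjection $E_i(\Omega)\to(E_i/E_{i-1})(\Omega)$, and on the target it fixes the sections of $E_0'$. So these sections lift to $W_F(E_i)$. As this holds for all $i$, the space $W_F(E|_\Omega)$ generates $E|_\Omega$. The same argument applies to $E^\vee$ and $-\Sigma$, and Lemma \ref{basis}(2) finishes the proof.
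\end{proof}

\subsection{Generization}

The next lemma takes the place of overconvergent generization (\cite[3.5.3]{Ke2}, \cite[2.7]{Sh2}, \cite[\S3.4]{Kas}).

\begin{lem}\label{shilov}
Let $F$ be a face. If a sequence in $\cO(V_\mu)$ converges on $U_{F'}(1)\cap V_\mu$ for every face $F'\subseteq F$, then it converges on $T_F\cap V_\mu$.
\end{lem}

\begin{proof}
Let $B\subseteq T_F\cap V_\mu$ be affinoid, and let $x$ be a point of its Shilov boundary. By the maximum modulus principle, $F_x\subseteq F$. For some $b<1$, $x$ is a Berkovich point of the affinoid
\[B_x=B\cap\{|\tau_{F_x}|\ge1,\ |t^m|\le b\text{ for }m\in G\setminus F_x\}\subseteq U_{F_x}(1)\cap V_\mu.\]
So $\|g\|_B=\max_x\|g\|_{B_x}$ for all $g\in\cO(B)$. There are finitely many $x$, and the sequence is Cauchy on each $B_x$. Hence it is Cauchy on $B$.
\end{proof}

Suppose that for each $\ell\in L_F$ we have chosen a polynomial $q_\ell=\prod_{\alpha\in A_\ell}(x-\alpha)^e$, with $A_\ell\subseteq\ell(\Sigma)$ finite. By \eqref{diff}, Lemma \ref{poly} gives polynomials $f_{\ell,n}$. In this subsection and the next we use the operators
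\begin{equation}\label{Dn}
D_n=\prod_{\ell\in L_F}f_{\ell,n}(\partial_\ell).
\end{equation}

\begin{prop}\label{generization}
Let $E$ be a $\Sigma$-unipotent log $\nabla$-module on $V_{\mu_0}$. For $\mu$ close to $1$, its restriction to $V_\mu$ is $\Sigma$-regular.
\end{prop}

\begin{proof}
Take $a$ as in Proposition \ref{strata}, and let $\mu>\max(a,\mu_0)$. Then $U_{F'}(1)\cap V_\mu\subseteq\Omega_{F'}(a)\subseteq V_{\mu_0}$ for every face $F'$. Fix a face $F$. For each $F'\subseteq F$, choose a $\Sigma$-basis $(w_i,w_i')$ along $F'$ on $\Omega_{F'}(a)$. All these finitely many $w_i$ are killed by one ideal $J=\fm_{\xi_1}\cdots\fm_{\xi_e}$ of $K[x_\ell:\ell\in L_F]$, with $\xi_j\in\Sigma$. Take $A_\ell=\{\ell(\xi_1),\dots,\ell(\xi_e)\}$, so that $q_\ell(x_\ell)\in J$, and form $D_n$.

\emph{Convergence.} Let $v\in E(V_{\mu_0})$ and $F'\subseteq F$. On $\Omega_{F'}(a)$, expand $\langle w_i',v\rangle=\sum g_{i,m}t^m$ with $m\in(M/F')^{\gp}$. Then
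\[D_nv=\sum_{i,m}g_{i,m}t^m\,w_{i,m,n},\qquad
w_{i,m,n}=\prod_{\ell\in L_F}f_{\ell,n}(\partial_\ell+\ell(m))\,w_i.\]
By Lemma \ref{poly}(1), $w_{i,m,n}=w_i$ if $\ell(m)=0$ for all $\ell\in L_F$. For the other $m$, we have $w_{i,m,n}=0$ unless $|m|_{F'}>n$.

All the $w_{i,m,n}$ lie in the finite dimensional space $K[x_\ell:\ell\in L_F]\,w_i$. On a generalized eigenspace of $\partial_\ell$ in it, with eigenvalue $\alpha\in\Z_p$, the series
\[\sum_n\binom{\partial_\ell}{n}z^n=(1+z)^\alpha\exp\bigl((\partial_\ell-\alpha)\log(1+z)\bigr)\]
converges for $|z|<1$, because the exponential is a finite sum. By Lemma \ref{poly}(2), $\sup_m\|w_{i,m,n}\|$ is therefore subexponential in $n$. Together with \eqref{decay}, this shows that on $\Omega_{F'}(a)$
\begin{equation}\label{limit}
\lim_nD_nv=\sum_i\langle w_i',v\rangle^F\,w_i,
\end{equation}
where $g^F$ is the sum of the terms $g_mt^m$ of $g$ with $\ell(m)=0$ for all $\ell\in L_F$.

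By Lemma \ref{shilov}, $D_nv$ converges on all of $T_F\cap V_\mu$, say to $D_\infty v$. The ideal $J$ kills the right side of \eqref{limit} for each $F'$. So the sections in $JD_\infty v$ vanish at every point, and $D_\infty v\in W_F(E|_{T_F\cap V_\mu})$.

\emph{Generation.} A point $x$ of $T_F\cap V_\mu$ lies in some $S=Y_{F'}(1)\times\An{M/F'}[a',b']\subseteq\Omega_{F'}(a)$ with $F'\subseteq F$. All monomials are invertible on $V_{\mu_0}$, so $S$ is a Weierstrass domain in $V_{\mu_0}$, and $E(V_{\mu_0})$ is dense in $E(S)$. The right side of \eqref{limit} is a continuous function of $v\in E(S)$. It fixes each $w_j$, by Lemma \ref{basis}(1). So each $w_j|_S$ is a limit of sections $D_\infty v$, and these sections span the fiber of $E$ at $x$.

The same holds for $E^\vee$ and $-\Sigma$. For $\lambda$ close to $1$, the set $U_F(\lambda)\cap V_\mu$ is a monomial domain over the affinoid $Y_F(\lambda)$ by Lemma \ref{cover}(2). Lemma \ref{basis}(2) gives a $\Sigma$-basis on it.
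\end{proof}

\subsection{Transfer theorem}

\begin{prop}\label{transfer}(cf.\ \cite[3.6.2]{Ke2}, \cite[2.12]{Sh2}, \cite[\S2.5]{Kas})
Let $E$ be a log $\nabla$-module on $P_K$ with exponents in $\Sigma$. Assume that for every $\ell\in\Hom(M^{\gp},\Z)$ the norms of the operators $\binom{\partial_\ell}{n}$ on $E(P_K)$ and on $E^\vee(P_K)$ are subexponential. Then $E$ is $\Sigma$-regular.
\end{prop}

\begin{proof}
We write $E$ also for $E(P_K)$. First consider one facet $H$, and put $\ell=\ell_H$. For $n\ge0$, let $I_{\ell,n}\subseteq\cO(P_K)$ be the ideal generated by the $t^m$ with $m\in M$ and $\ell(m)\ge n$. Thus $I_{\ell,1}$ defines $(Q_H)_K$.

\emph{Divisibility.} On $E/I_{\ell,1}E$, the operator $\partial_\ell$ is linear and commutes with the coordinate derivations. So the coefficients of its characteristic polynomial are killed by these derivations, and they are locally constant on the smooth affinoid $Y_H(1)$. There the roots lie in $\ell(\Sigma)$. By the Cayley--Hamilton theorem and Lemma \ref{closed}, there is a polynomial $q_\ell$ of the form considered in \S2.4 such that $q_\ell(\partial_\ell)E\subseteq I_{\ell,1}E$. Since $\partial_\ell(t^mv)=t^m(\partial_\ell+\ell(m))v$, we get $q_\ell(\partial_\ell-j)I_{\ell,j}E\subseteq I_{\ell,j+1}E$ for all $j\ge0$.

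The polynomials $q_\ell(x-j)$, $j\in\Z$, are pairwise coprime by \eqref{diff}. So by Lemma \ref{poly}(1), both $f_{\ell,n+1}-f_{\ell,n}$ and $q_\ell f_{\ell,n}$ are divisible by $\prod_{j=0}^nq_\ell(x-j)$. Hence
\begin{equation}\label{divisible}
(f_{\ell,n+1}-f_{\ell,n})(\partial_\ell)\,E\subseteq I_{\ell,n}E,\qquad(q_\ell f_{\ell,n})(\partial_\ell)\,E\subseteq I_{\ell,n}E.
\end{equation}

\emph{The Schwarz lemma.} Let $B\subseteq T_H$ be affinoid. Choose $b<1$ with $\|t^m\|_B\le b^{\ell(m)}$ for all $m\in G$. For a point $x$ of $B$, the formula
\[z\mapsto\bigl(\rho_H(x),\,(z^{\ell(m)}t^m(x))_{m\in M}\bigr)\]
defines, by \eqref{tube}, a morphism to $T_H$ from the disc $|z|<1/b$ over the residue field of $x$. It sends $1$ to $x$. A function $g\in I_{\ell,n}$ pulls back to a power series which is divisible by $z^n$ and bounded by $\|g\|_{P_K}$. So $\|g\|_B\le b^n\|g\|_{P_K}$. Consequently:
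\begin{equation}\label{schwarz}
\text{if $v_n\in I_{\ell,n}E$ and $\|v_n\|$ is subexponential, then $v_n\to0$ on $T_H$.}
\end{equation}

\emph{Convergence.} Now fix a face $F$, and form $D_n$ from the $q_\ell$ with $\ell\in L_F$. Let $v\in E$. By telescoping,
\[(D_{n+1}-D_n)v=\sum_{\ell\in L_F}(f_{\ell,n+1}-f_{\ell,n})(\partial_\ell)\,v_{\ell,n},\]
where $v_{\ell,n}$ is obtained from $v$ by applying $f_{\ell',n}(\partial_{\ell'})$ or $f_{\ell',n+1}(\partial_{\ell'})$ for each $\ell'\ne\ell$ in $L_F$. Each summand has subexponential norm by Lemma \ref{poly}(2). Since $T_F\subseteq T_H$ for $H\supseteq F$, it tends to $0$ on $T_F$ by \eqref{divisible} and \eqref{schwarz}. So $D_nv$ converges on $T_F$, say to $D_\infty v$. For the same reason $q_\ell(\partial_\ell)D_nv\to0$, so $q_\ell(\partial_\ell)D_\infty v=0$ for all $\ell\in L_F$.

\emph{Generation.} Let $\lambda<1$ and $Y=Y_F(\lambda)$. We have $D_\infty v=v$ along $Y$, because $f_{\ell,n}\equiv1\bmod q_\ell$ and $q_\ell(\partial_\ell)$ kills $E|_Y$. Decompose $D_\infty v$ into joint generalized eigenvectors of the $\partial_\ell$, $\ell\in L_F$. A component whose eigenvalue does not come from $\Sigma$ vanishes at each point of $Y$, by the hypothesis on exponents. The other components lie in $W_F(E|_{T_F})$. So finitely many elements of this space generate $E$ along $Y$.

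For small $b$, the affinoid $Y\times\An{M/F}[0,b]$ lies in $U_F(\lambda)$. The locus in it where these elements do not generate is Zariski closed and misses the zero section $Y$. By the maximum modulus principle, it is empty for smaller $b$. The same holds for $E^\vee$ and $-\Sigma$. Now Lemma \ref{basis}(2) applies to $\Omega=U_F(\lambda)$ and $S=Y\times C_b$.
\end{proof}

\section{Log isocrystals}

\subsection{Frames and Taylor series}

Let $N$ be a fine monoid, and let $N\to\cV\setminus\{0\}$ be a homomorphism which identifies $N$ with the characteristic monoid of the associated log structure on $\Spf\cV$. A homomorphism of monoids is \emph{vertical} if each element of the target is a summand of an element of the image. The hypotheses of the main theorem of \cite{Kas} are the following.

\begin{situation}\label{global}
$\ov X$ is a separated $k$-scheme of finite type with fine log structures $\cM_0$ and $\cM$. The log scheme $(\ov X,\cM_0\oplus\cM)$ is log smooth over $(\Spec k,N)$, and the structure map from $N$ factors through $\cM_0$. We write $X$ for the trivial locus of $\cM$, and we are given a subsheaf $\cS\subseteq\ov\cM^{\gp}\otimes\Z_p$. For each geometric point $\ov x$, put $M_0=(\ov\cM_0)_{\ov x}$, $M=\ov\cM_{\ov x}$ and $\Sigma=\cS_{\ov x}$. We assume:
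\begin{itemize}
\item $N\to M_0$ is injective and vertical;
\item $M_0^{\gp}/N^{\gp}$ and $M^{\gp}$ are torsion-free;
\item $\Sigma$ is $((\NI\cap\NL)$-D$)$, and near $\ov x$ the sheaf $\cS$ is the image of $\Sigma$ under a chart $M\to\cM$ which induces the identity of $M$ at $\ov x$.
\end{itemize}
\end{situation}

A \emph{frame at $\ov x$} consists of an affine \'etale neighborhood $\ov X'$ of $\ov x$, a log formal scheme $P$ over $(\Spf\cV,N)$ lifting it, and a strict \'etale morphism
\[P\to R\times\hA_M,\qquad R=\hA^d\times(\hA_{M_0}\times_{\hA_N}\Spf\cV),\]
over $(\Spf\cV,N)$ which induces the identity of $M_0\oplus M$ at $\ov x$. We take $\ov X'$ so small that $M$ is a chart of $\cM$ on it and $\cS$ is the image of $\Sigma$. These are the charted standard small frames good at $\ov x$ of \cite[\S3.1]{Kas}. Let $\gamma_1,\dots,\gamma_d$ be the coordinates of $\hA^d$, and let $e_1,\dots,e_r$ be a basis of a complement of $N^{\gp}$ in $(M_0\oplus M)^{\gp}$.

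Frames exist, by the usual argument. Lifting the $e_j$ to $(\cM_0\oplus\cM)^{\gp}_{\ov x}$ gives a chart near $\ov x$ \cite[2.10]{Kat}. The forms $d\log t^{e_j}$ are independent at $\ov x$, and they can be completed to a basis of the log differentials by forms $d\gamma_i$. The resulting map to $(R\times\hA_M)_k$ is strict and log \'etale near $\ov x$, hence \'etale \cite[3.8, 3.12]{Kat}, and so it lifts.

A frame is an instance of Situation \ref{local}. Indeed, verticality makes every $t^m$ with $m\in M_0$ invertible on $R_K$, so $R_K$ is an affinoid domain in the product of an affine space and a split torus. Also, $\ov X'\to\Spec k[M]$ is flat and sends $\ov x$ to the vertex. By going-down its image meets the stratum of every face $F$. So $M/F$ is a stalk of $\ov\cM$, and $(M/F)^{\gp}$ is torsion-free. The tube of $X$ in $P_K$ is $\left]X\right[=Y_M(1)$.

We recall the local description of log isocrystals. Globally, their categories are defined from it by \'etale descent, independently of the chosen embeddings \cite[\S4]{Sh1}. Let $\pi_0,\pi_1$ be the projections of the self-product of $P$ over $(\Spf\cV,N)$. After exactification of the diagonal, $\pi_0$ is strict and smooth, with \'etale coordinates
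\[y_i=\pi_1^*\gamma_i-\pi_0^*\gamma_i,\qquad z_j=\pi_1^*t^{e_j}/\pi_0^*t^{e_j}-1.\]
So the log tube of the diagonal is $P_K\times\DD$, where $\DD$ is the open unit polydisc with these coordinates \cite[\S1.3]{Ber}. For the triple product it is $P_K\times\DD^2$. A \emph{convergent} (resp.\ \emph{overconvergent}) \emph{log isocrystal} is a coherent $\cO$-module (resp.\ $j^\dagger\cO$-module) $E$ on $P_K$, with an isomorphism $\epsilon\colon\pi_1^*E\to\pi_0^*E$ which is the identity on the diagonal and satisfies the cocycle condition. Here $j^\dagger$ is the functor of overconvergent sections for $X\subseteq\ov X$. The isomorphism $\epsilon$ defines an integrable log connection, and it is the Taylor series of this connection (cf.\ \cite[6.7]{Kat}):
\begin{equation}\label{taylor}
\epsilon(\pi_1^*v)=\sum_{\mathbf i\in\N^d,\ \mathbf j\in\N^r}y^{\mathbf i}z^{\mathbf j}\,\frac{1}{\mathbf i!}\Bigl(\frac{\partial}{\partial\gamma}\Bigr)^{\mathbf i}\binom{\partial}{\mathbf j}v,
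\end{equation}
where $\partial=(\partial_1,\dots,\partial_r)$ is dual to the $d\log t^{e_j}$. In the overconvergent case we only use this formula on $\left]X\right[\times\DD$.

Coherent $j^\dagger\cO$-modules, their connections and their morphisms are defined on strict neighborhoods, and a morphism which vanishes on the tube of $X$ is zero \cite[\S\S2.1, 2.2]{Ber}. So an overconvergent log isocrystal is represented by a log $\nabla$-module on some $V_\mu$; it is locally free because $V_\mu$ is smooth with trivial log structure. By \eqref{taylor}, the morphisms of locally free isocrystals of either kind are exactly the horizontal maps.

\begin{lem}\label{convergent}(cf.\ \cite[\S\S6.3, 6.4]{Ke2})
Let $E$ be a log $\nabla$-module on $P_K$.
\begin{enumerate}
\item If $E$ comes from a convergent log isocrystal, it satisfies the growth assumption of Proposition \ref{transfer}.
\item If $j^\dagger E$ comes from an overconvergent log isocrystal $\cE$, then $E$ comes from a convergent log isocrystal which restricts to $\cE$.
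\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $\ell$ by zero on $M_0$. In \eqref{taylor}, substitute $y=0$ and $1+z_j=(1+z)^{\ell(e_j)}$. We find that $\sum_nz^n\binom{\partial_\ell}{n}v$ converges for $|z|<1$, for every $v\in E(P_K)$. The uniform boundedness principle gives the bound on the operator norms. The same applies to the dual isocrystal.

(2) For $v\in E(P_K)$, the series \eqref{taylor} has coefficients in $E(P_K)$ and converges on $\left]X\right[\times\DD$. By Lemma \ref{closed} with $F=M$, it converges on $P_K\times\DD$. By the same lemma, restriction from $P_K\times\DD^i$ to $\left]X\right[\times\DD^i$ is injective. So the series is $\pi_1^*$-semilinear in $v$, and the resulting map $\epsilon\colon\pi_1^*E\to\pi_0^*E$ satisfies the cocycle condition. It is the identity on the diagonal, and therefore invertible. Finally, $j^\dagger\epsilon$ is the isomorphism belonging to $\cE$, since the two agree on $\left]X\right[\times\DD$.
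\end{proof}

\subsection{Extension of overconvergent log isocrystals}

\begin{defn}(cf.\ \cite[\S\S3.2, 3.5]{Kas})
A locally free convergent log isocrystal \emph{has exponents in $\cS$} if every geometric point $\ov x$ has a frame on which the associated log $\nabla$-module has exponents in $\cS_{\ov x}$. An overconvergent log isocrystal is \emph{$\cS$-unipotent} if every $\ov x$ has a frame on which it is represented by an $\cS_{\ov x}$-unipotent log $\nabla$-module.
\end{defn}

Neither condition depends on the frames. For unipotence this will be part of the theorem. For exponents we check it directly.

\begin{lem}\label{independent}
Having exponents in $\cS$ is an \'etale local property. If it holds, then the log $\nabla$-module on every frame at every $\ov x$ has exponents in $\cS_{\ov x}$.
\end{lem}

\begin{proof}
The condition on a frame says that the exponents at each point of $P_K$ lie in the image of $\cS_{\ov y}$, where $\ov y$ is the specialization of the point. In this form it involves only the log smooth lift $P$ of $\ov X'$, and not the chart. It can be checked on an \'etale covering of $\ov X'$, since such a covering lifts uniquely to $P$. Any two log smooth lifts of an affine log scheme are isomorphic \cite[3.14]{Kat}, and an isomorphism of lifts identifies the log $\nabla$-modules attached to an isocrystal. So the conditions given by two frames agree over every affine scheme which is \'etale over both neighborhoods.
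\end{proof}

We can now prove the main theorem of \cite{Kas}.

\begin{thm}\label{main}
In Situation \ref{global}, the functor $j^\dagger$ is an equivalence from the category of locally free convergent log isocrystals on $(\ov X,\cM_0\oplus\cM)/(\Spf\cV,N)$ with exponents in $\cS$ to the category of $\cS$-unipotent overconvergent log isocrystals on $(X,\ov X,\cM_0\oplus\cM)/(\Spf\cV,N)$. Moreover, an object of the second category is $\cS_{\ov x}$-unipotent on every frame at every geometric point $\ov x$.
\end{thm}

\begin{proof}
Take an object of the first category, and any frame. By Lemma \ref{independent}, Lemma \ref{convergent}(1) and Proposition \ref{transfer}, the associated log $\nabla$-module is $\Sigma$-regular. By Proposition \ref{easy}, its restriction is $\Sigma$-unipotent. So $j^\dagger$ takes values in the second category, and the objects of its essential image are unipotent on every frame.

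Given two objects of the first category, a horizontal map between them on some $V_\mu$ extends uniquely to $P_K$, by Proposition \ref{extension}. So $j^\dagger$ is fully faithful on each frame. By descent it is fully faithful on $\ov X$, and likewise on every affine scheme \'etale over $\ov X$.

Let $\cE$ be $\cS$-unipotent, and cover $\ov X$ by frames on which it is $\Sigma$-unipotent. On such a frame, $\cE$ is represented by a $\Sigma$-regular module on some $V_\mu$, by Proposition \ref{generization}. This module extends to a $\Sigma$-regular module $E$ on $P_K$ by Proposition \ref{extension}. By Proposition \ref{easy} and Lemma \ref{convergent}(2), $E$ is a locally free convergent log isocrystal with exponents in $\Sigma$ which restricts to $\cE$. On the overlaps, these local extensions have exponents in $\cS$, by the proof of Lemma \ref{independent}. Full faithfulness therefore extends the descent datum of $\cE$ to them, together with its cocycle condition. They descend to the required object on $\ov X$.
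\end{proof}

\begin{rem}
Lemma \ref{shilov} needs convergence on the tubes of all the strata, and this is what the definition of $\cS$-unipotence in \cite{Kas} supplies. For a simple normal crossing divisor, \cite{Ke2} and \cite{Sh2} prove in addition that unipotence can be checked in codimension one. We do not reprove that refinement. It is not part of the theorem of \cite{Kas}, and the example at the end of that paper shows that it fails in Situation \ref{global}.
\end{rem}

\end{document}
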